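\documentclass[a4paper,10pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[top=1.5cm,bottom=2.5cm,right=2.54cm,left=2.54cm]{geometry}
\newcommand{\EC}{\mathcal{E}_C}
\newcommand{\cR}{\mathcal{R}}

\title{{\Large\bf Casimir Force in Stochastic Semi-Classical Gravity:\\ The Complete Second Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the electromagnetic Casimir energy and force between two closely spaced perfect conductors in an arbitrary static gravitational field. The result is a covariant formula, complete through second order in the ratio of the gap $L$ to the length scales of the geometry, for any smooth shape and any orientation of the plates. No local formula exists at the next order. In a uniform field the weight per unit area is $-g\EC[1+(\frac1{10}+\frac2{\pi^2})g^2L^2\cos^2\alpha]$, where $\EC$ is the Casimir energy per unit area and $\alpha$ is the tilt of the plates. At second order the pressure depends on the Ricci tensor but not on the Weyl tensor. As a consequence, the Einstein-Langevin equation multiplies the mean mid-gap pressure between large plates by $1-(\frac{\pi}{9}-\frac{\pi^3}{540})G/L^2$, whatever the masses of the plates and their supports. The low-frequency Langevin noise first contributes at third order.
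\end{abstract}

\section{Introduction}

Casimir showed in 1948 that two neutral, perfectly conducting plates a distance $L$ apart attract each other \cite{casimir}. In units $\hbar=c=1$, the energy per unit area and the pressure are
\begin{equation}\label{flat}
\EC=-\frac{\pi^2}{720L^3},\qquad P_0=-\frac{\pi^2}{240L^4}.
\end{equation}
The stress tensor between the plates is finite and known exactly \cite{brown}. The Casimir cavity is therefore a natural place to ask how vacuum energy responds to gravity and how it acts as a source.

The response is settled to first order in the gravitational acceleration $g$. An apparatus of area $A$ feels the force
\begin{equation}\label{old}
F/A=-g\EC
\end{equation}
in every orientation \cite{calloni,fulling,milton,bcer}. Beyond first order, results are available for special configurations. For horizontal plates in flat Rindler space there are exact integral representations \cite{saharian}, and the Maxwell stress tensor has been found through order $g^2$ \cite{ber}. Tidal effects have been studied for a scalar field in a freely falling cavity \cite{wilson}. For plates at rest near a mass the literature disagrees: a gravitational correction was found in \cite{sorge}, it was argued to vanish in \cite{lima}, and a much larger one, proportional to the potential, was reported in \cite{nazari}. Whether orientation matters beyond the lowest order was raised in \cite{sorge2}.

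Stochastic gravity treats the vacuum as a source, including its fluctuations, through the Einstein-Langevin equation \cite{hu}. The metric generated by the mean Casimir stress was considered in \cite{shift}, and the fluctuations of that stress in \cite{barton,kuo}. Khoshnevis, Ebadi, Lahooti and Pirmoradian \cite{source} recently discussed the Casimir force in this framework and arrived at Eq.~\eqref{old}. That formula is linear in an external uniform field, and it involves neither the back-reaction nor the noise.

The aim of this paper is to replace Eq.~\eqref{old} by the full second-order law, valid in every static space-time, and to use it to compute the correction to the Casimir force that the Einstein-Langevin equation predicts. The method builds on the derivative expansion of Fosco, Lombardo and Mazzitelli \cite{fosco}, which Bimonte, Emig, Jaffe and Kardar extended to the electromagnetic field in flat space \cite{bejk}. The idea of constraining such an expansion on a curved manifold by Weyl invariance is due to Kravchuk, Radcliffe and Sinha \cite{krs}, who classified the allowed terms for general conformal defects. To our knowledge, the explicit Maxwell functional \eqref{main}, the general force laws \eqref{pressure} and \eqref{load}, the tilt dependence in \eqref{weight} and the back-reaction formula \eqref{back} are new. We compute every coefficient directly, and use earlier flat-space results as checks.

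Section 2 sets out the field equations and the geometry of a thin cavity. Section 3 derives the Casimir energy in curved space-time. Section 4 obtains the pressure, the weight, the back-reaction and the noise. We close with the scope and limitations of the results.

\section{Stochastic Gravity: Mathematical Framework}

We use the signature $(-+++)$ and set the renormalized cosmological constant to zero. The Einstein-Langevin equation for a metric perturbation $h_{\mu\nu}$ is \cite{hu}
\begin{equation}\label{EL}
G_{\mu\nu}[g+h]=8\pi G\left(\langle\hat T_{\mu\nu}\rangle[g+h]+T^{\rm app}_{\mu\nu}+\xi_{\mu\nu}\right),
\end{equation}
taken to linear order in $h$. Here $\hat T_{\mu\nu}$ is the Maxwell stress tensor, and $T^{\rm app}_{\mu\nu}$ describes the plates and their supports. The curvature-squared terms contain four derivatives and will not contribute. The Gaussian source $\xi_{\mu\nu}$ has zero mean and covariance
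\begin{equation}\label{kernel}
\overline{\xi_{\mu\nu}(x)\xi_{\rho\sigma}(y)}=\tfrac12\left\langle\{\hat t_{\mu\nu}(x),\hat t_{\rho\sigma}(y)\}\right\rangle,\qquad \hat t_{\mu\nu}=\hat T_{\mu\nu}-\langle\hat T_{\mu\nu}\rangle .
\end{equation}
Since the equation is linear, the mean of $h$ obeys it with $\xi=0$. To find the mean force we must therefore know how the vacuum stress depends on the metric.

Let the space-time and the plates be static, with the field in its ground state. Let $\Sigma$ be the three-dimensional mid-surface of the cavity, defined by requiring that each geodesic normal to $\Sigma$ meets the two plates at equal distances. In Gaussian coordinates the gap is
\begin{equation}
ds^2=dz^2+\gamma_{ab}(z,x)\,dx^adx^b,\qquad |z|\le \ell(x)/2 ,
\end{equation}
where $x^a$ includes time and $\ell$ is the proper width. Write $n=\partial_z$, $K_{ab}=\frac12\partial_z\gamma_{ab}$ and $K=K^a{}_a$. A prime means $\partial_z$. The covariant derivative and scalar curvature of $\gamma_{ab}$ are $\nabla_a$ and $\cR$. Unless stated otherwise, all these quantities are evaluated on $\Sigma$. The Riccati and Gauss equations give
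\begin{equation}\label{gauss}
K'=-R_{nn}-K_{ab}K^{ab},\qquad \cR=-2G_{nn}+K^2-K_{ab}K^{ab}.
\end{equation}
The acceleration of the apparatus is part of $K_{ab}$: if $g_{tt}=-N^2$, then $K^t{}_t=\partial_z\ln N$.

Let $L$ be the typical width, and let $D$ be the shortest length on which the metric or the plates vary. The expansion parameter is $\epsilon=L/D$, so that
\begin{equation}
\nabla\ell,\ \ell K_{ab}=O(\epsilon),\qquad \ell\nabla\nabla\ell,\ \ell^2R_{\mu\nu\rho\sigma}=O(\epsilon^2).
\end{equation}
The gravitational potential need not be small. As in \cite{fulling,source}, we omit edge contributions. Local statements refer to points at least a distance $D$ from any edge.

After continuation to Euclidean time, the effective action of the field in the gap is
\begin{equation}\label{W}
W=-\frac12\int_0^\infty\frac{ds}{s}\,\Theta(s),\qquad \Theta(s)={\rm Tr}\,e^{-s\Delta_1}-2\,{\rm Tr}\,e^{-s\Delta_0}.
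\end{equation}
The operators $\Delta_1$ and $\Delta_0$ are the Laplacians on the vector potential and on the ghosts. The tangential potential, the divergence of the potential and the ghosts vanish on the plates. The ground-state energy $E$ is $W$ per unit Euclidean time. We use analytic regularization, which removes the power divergences that renormalize the bulk couplings and the individual plates.

The leading term of $W$ is of size $\epsilon^{-3}$ in a region of size $D$. The regions outside the gap do not contain the scale $L$, so they contribute $O(1)$. Maxwell theory and its boundary conditions are invariant under Weyl rescalings of the metric. The anomaly has four derivatives in the bulk and three on the boundary \cite{vass}, so it is also $O(1)$. Thus $W$ describes the interaction of the plates and is Weyl invariant, up to relative order $\epsilon^3$. Throughout, $O(\epsilon^3)$ allows for a factor $\ln\epsilon$.

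\section{Casimir Effect in Curved Space-time}

In Minkowski space the modes of the gap have frequencies $\omega^2=k^2+(m\pi/L)^2$. There are two polarizations for each integer $m\ge1$. For $m=0$ there is a single gapless mode, in which $A_z$ is constant across the gap. These modes give Eq.~\eqref{flat} and the stress tensor \cite{brown}
\begin{equation}\label{BM}
\langle T_{nn}\rangle=P_0,\qquad \langle T_{ab}\rangle=-\tfrac13P_0\,\gamma_{ab}.
\end{equation}
We first find the form of the corrections in a general geometry, and then fix their coefficients from four solvable cases.

\paragraph{Locality through second order.}
Fix $x_0\in\Sigma$, use normal coordinates on $\Sigma$ about it, and replace $z$ by $z\,\ell(x_0)/\ell(x)$. The gap becomes a slab of constant coordinate width. The operators and boundary conditions become the flat ones plus perturbations, whose Taylor coefficients are polynomials in $\nabla\ell$, $K_{ab}$, the Riemann tensor and their derivatives at $x_0$. The flat heat kernel is Gaussian in the tangential distance, so the tangential integrals converge in each order of perturbation theory at fixed $s$. By covariance,
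\begin{equation}\label{heat}
\Theta(s)\sim\int_\Sigma d^3x\,\frac{\sqrt\gamma}{\ell^3}\sum_{I}\theta_I(s/\ell^2)\,I(x).
\end{equation}
The sum runs over dimensionless local scalars $I$, each of a definite order $\epsilon^j$, and the functions $\theta_I$ do not depend on the geometry. Tangential indices are contracted in pairs, so a scalar of order $j$ changes by $(-1)^j$ under $n\to-n$. This reflection only exchanges two identical plates. Hence odd orders are absent.

It remains to integrate over $s$. For $s\gg\ell^2$ the modes with $m\ge1$ are exponentially suppressed. The remaining mode is the Wilson line $\int A_z\,dz$ between the plates. It cannot acquire a mass, because shifting it by a constant leaves the field strength unchanged. Its effective operator is therefore $-\nabla^2$ plus slowly varying terms with at least one derivative. Its heat kernel has height $s^{-3/2}$ and width $\sqrt s$, so each power of $\epsilon$ brings at most one factor $\sqrt s/\ell$:
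\begin{equation}\label{growth}
\theta_I(s/\ell^2)=O\big((\sqrt s/\ell)^{\,j-3}\big),\qquad s\gg\ell^2 .
\end{equation}
The integral \eqref{W} thus converges at large $s$ for $j=0$ and $j=2$.

To estimate the error, split the integral at $s=D^2$. Below this value the first omitted term, $j=4$, integrates to relative order $\epsilon^4D/L=\epsilon^3$. Extending the retained terms from $D^2$ to infinity costs $\epsilon^j(D/L)^{j-3}=\epsilon^3$. For $s>D^2$ the exact trace contains only $O(1)$ modes per region of size $D$, which is again of relative order $\epsilon^3$.

The scalars of order $\epsilon^2$ are $(\nabla\ell)^2$, $\ell\nabla^2\ell$, and $\ell^2$ times $K^2$, $K_{ab}K^{ab}$, $R_{nn}$ and $R$. The second is removed by an integration by parts,
\begin{equation}\label{parts}
\int\sqrt\gamma\,\ell^{-2}\nabla^2\ell=2\int\sqrt\gamma\,\ell^{-3}(\nabla\ell)^2 .
\end{equation}
Trading $R_{nn}$ and $R$ for $K'$ and $\cR$ by Eq.~\eqref{gauss}, we obtain
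\begin{equation}\label{ansatz}
W=-\frac{\pi^2}{720}\int_\Sigma\frac{\sqrt\gamma}{\ell^3}\left[1+c_0(\nabla\ell)^2+\ell^2Q+O(\epsilon^3)\right],\qquad
Q=c_1K'+c_2K^2+c_3K_{ab}K^{ab}+c_4\cR ,
\end{equation}
where $c_0,\dots,c_4$ are pure numbers.

\paragraph{Isotropic warping.}
Take $ds^2=dz^2+e^{2\sigma(z)}\delta_{ab}dx^adx^b$, with $\sigma(0)=0$ and $\ell=L$. This is a Weyl rescaling of a flat slab of width
\[
\int_{-L/2}^{L/2}e^{-\sigma}dz=L\left[1+\frac{L^2}{24}(\sigma'^2-\sigma'')+\dots\right].
\]
Inserting this width in $\EC$ gives $Q=(\sigma''-\sigma'^2)/8$. Here $K=3\sigma'$, $K_{ab}K^{ab}=3\sigma'^2$ and $\cR=0$. Therefore
\begin{equation}\label{m1}
c_1=\frac1{24},\qquad 3c_2+c_3=-\frac1{24}.
\end{equation}

\paragraph{Anisotropic warping.}
Take $ds^2=-dt^2+dz^2+e^{2\chi(z)}d\Omega^2$, with $\chi(0)=0$ and $\ell=L$, where $d\Omega^2$ is a fixed two-dimensional metric. Let $Y$ be an eigenfunction of its Laplacian with eigenvalue $k^2>0$. The potential $A_i=e^{-i\omega t}\psi(z)\,\varepsilon_i{}^j\partial_jY$ solves Maxwell's equations if
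\begin{equation}\label{ode}
\psi''=q^2\psi,\qquad q^2=\zeta^2+k^2e^{-2\chi},\qquad \zeta^2=-\omega^2 .
\end{equation}
Its tangential electric field is proportional to $\psi$, which gives Dirichlet conditions. The other polarization is the Hodge dual of this field. Its tangential electric field is proportional to $\psi'$, which gives Neumann conditions.

First let $d\Omega^2$ be flat. Through two derivatives, the solutions of Eq.~\eqref{ode} are
\[
\psi_\pm=w^{-1/2}\exp\Big(\pm\!\int^z\! w\Big),\qquad w=q+\frac{q''}{4q^2}-\frac{3q'^2}{8q^3}.
\]
They satisfy $\psi_\pm'=\pm w(1\mp v)\psi_\pm$, with $v=w'/2w^2$. The Dirichlet determinant is the determinant of the boundary values of $\psi_\pm$, and the Neumann determinant is that of $\psi_\pm'$. Each equals a prefactor times $1-e^{-2\Phi}$, where
\[
\Phi_{\rm D}=\int_{-L/2}^{L/2}w\,dz,\qquad 
\Phi_{\rm N}=\Phi_{\rm D}-\frac12\left[\ln\frac{1+v}{1-v}\right]_{-L/2}^{L/2}\simeq\int_{-L/2}^{L/2}(w-v')\,dz .
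\]
The logarithms of the prefactors are the bulk and single-plate terms. Order by order they are homogeneous in $p=(\zeta^2+k^2)^{1/2}$, and they vanish in analytic regularization. Hence
\[
\frac EA=\frac12\int\frac{d^3p}{(2\pi)^3}\left[\ln(1-e^{-2\Phi_{\rm D}})+\ln(1-e^{-2\Phi_{\rm N}})\right].
\]
The region $p\lesssim1/D$, where the expansion of $w$ fails, contributes at relative order $\epsilon^3$.

Since $v'\simeq q''/2q^2-q'^2/q^3$, we have $2w-v'=2q+q'^2/4q^3$. Each $\Phi$ differs from $pL$ only at second order, so we may linearize:
\begin{equation}\label{dE}
\frac EA-\EC=\int\frac{d^3p}{(2\pi)^3}\frac{1}{e^{2pL}-1}\left[\frac{L^3q''}{12}+\frac{Lq'^2}{4p^3}\right]_{z=0}.
\end{equation}
With $\mu=k^2/p^2$, the derivatives at $z=0$ are
\[
q'=-p\mu\chi',\qquad q''=p\left[\mu(2\chi'^2-\chi'')-\mu^2\chi'^2\right].
\]
The angular averages of $\mu$ and $\mu^2$ are $2/3$ and $8/15$. The radial integrals are
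\[
\int\frac{d^3p}{(2\pi)^3}\frac{p}{e^{2pL}-1}=\frac{\pi^2}{480L^4},\qquad
\int\frac{d^3p}{(2\pi)^3}\frac{1/p}{e^{2pL}-1}=\frac1{48L^2}.
\]
Equation \eqref{dE} therefore equals
\[
\frac{\pi^2}{5760L}\left(\frac45\chi'^2-\frac23\chi''\right)+\frac{\chi'^2}{360L}.
\]
Dividing by $\EC L^2$ gives
\begin{equation}\label{lambda}
Q=\frac{\chi''}{12}-\lambda\chi'^2,\qquad \lambda\equiv\frac1{10}+\frac2{\pi^2}.
\end{equation}
In this geometry $K=2\chi'$, $K_{ab}K^{ab}=2\chi'^2$ and $\cR=0$. The $\chi''$ term independently confirms $c_1=1/24$, and the $\chi'^2$ term gives $4c_2+2c_3=-\lambda$. Together with Eq.~\eqref{m1},
\begin{equation}
c_2=\frac1{120}+\frac1{\pi^2},\qquad c_3=-\frac1{15}-\frac3{\pi^2}.
\end{equation}

\paragraph{Intrinsic curvature.}
Now set $\chi=0$ and let $d\Omega^2$ be a sphere of radius $r$. Both polarizations have $k^2=l(l+1)/r^2$ with $l\ge1$. The $l=0$ sector contains only the charge on the plates, which is zero. The angular heat trace is
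\[
\sum_{l\ge1}(2l+1)e^{-sl(l+1)/r^2}=\frac{r^2}{s}-\frac23+O(s/r^2).
\]
The first term is that of a plane of area $4\pi r^2$. The second subtracts, for each polarization, two thirds of the energy $-\pi/24L$ of a massless field on an interval. Thus
\[
E=4\pi r^2\EC+\frac{\pi}{18L}+\dots=4\pi r^2\EC\left[1-\frac{10L^2}{\pi^2r^2}+\dots\right].
\]
Since $K_{ab}=0$ and $\cR=2/r^2$, we find $c_4=-5/\pi^2$.

\paragraph{Varying width.}
Finally take $ds^2=\ell_0(x)^2(d\eta^2+\delta_{ab}dx^adx^b)$ with $|\eta|\le\frac12$. By Weyl invariance, $W=-\frac{\pi^2}{720}\int\sqrt\gamma\,\ell_0^{-3}$. The geometry of $\Sigma$ is
\[
K_{ab}=0,\qquad \ell_0^2K'=\ell_0\nabla^2\ell_0,\qquad \ell_0^2\cR=6(\nabla\ell_0)^2-4\ell_0\nabla^2\ell_0 .
\]
A geodesic leaving $\Sigma$ normally at $x_0$ has $d\eta/dz=\ell_0(x_0)/\ell_0(x)^2$, and it drifts by $x^a-x_0^a\simeq z^2\nabla^a\ell_0/2\ell_0$. Hence $\eta\simeq z/\ell_0-z^3(\nabla\ell_0)^2/3\ell_0^3$. Setting $\eta=\frac12$ gives $\ell\simeq\ell_0[1+(\nabla\ell_0)^2/12]$. We insert these expressions in Eq.~\eqref{ansatz} and use Eq.~\eqref{parts}. The second-order terms must cancel, so
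\[
-\frac14+c_0+2c_1-2c_4=0,\qquad c_0=\frac16-\frac{10}{\pi^2}.
\]

\paragraph{The energy.}
All five coefficients are now fixed. Eliminating $K'$ and $\cR$ with Eq.~\eqref{gauss}, we arrive at the Casimir energy in an arbitrary static space-time:
\begin{equation}\label{main}
\boxed{\begin{aligned}
E&=-\frac{\pi^2}{720}\int\frac{N\,dA}{\ell^3}\left[1+\Big(\frac16-\frac{10}{\pi^2}\Big)(\nabla\ell)^2+\ell^2Q+O(\epsilon^3)\right],\\
Q&=\frac{10}{\pi^2}G_{nn}-\frac1{24}R_{nn}-\kappa_1K^2+\kappa_2K_{ab}K^{ab}.
\end{aligned}}
\end{equation}
Here $dA$ is the proper area element of the mid-surface, and
\begin{equation}
\kappa_1=\frac4{\pi^2}-\frac1{120},\qquad \kappa_2=\frac2{\pi^2}-\frac{13}{120},\qquad \kappa_1-\kappa_2=\lambda .
\end{equation}

This is as far as any local formula can go. A flat slab at temperature $T=1/D$ has the same local invariants as one at zero temperature. Yet its gapless mode adds $-\zeta(3)T^3/2\pi$ to the free energy per unit area, which is of relative order $\epsilon^3$. Third-order terms therefore depend on the state and on global features of the Euclidean geometry.

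Two flat-space results, neither of them used above, test Eq.~\eqref{main}. For concentric cylinders of mean radius $r$ it gives $Q=-\lambda/r^2$, in agreement with \cite{lmv}. For a plane facing a surface of height $H(x)$, the mid-surface has $\ell\simeq H[1-(\nabla H)^2/8]$ and $dA\simeq[1+(\nabla H)^2/8]\,d^2x$. The coefficient of $(\nabla H)^2$ in the energy is then $c_0+\frac12=\frac23(1-15/\pi^2)$, which is the value $\beta_{\rm EM}$ of \cite{bejk}.

\section{Gravity and Casimir Force: Second Order and Back-Reaction}

From now on the proper width is uniform, $\ell=L$.

\paragraph{Pressure.}
Move the plate at $z=\pm L/2$ outward by a small amount $u(x)$. The width grows by $u$, and $\Sigma$ moves by $\pm u/2$. The term $(\nabla\ell)^2$ has no first variation, and the variation of $Q$ contributes only at third order. The pressure $P_\pm$ on the plate is defined by $\delta W=-\int\sqrt{\gamma_\pm}\,P_\pm u$, where $\gamma_\pm$ is the metric induced on that plate. Therefore
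\[
\sqrt{\gamma_\pm}\,P_\pm\simeq\sqrt\gamma\,P_0\left[1\mp\frac{KL}6+\frac{QL^2}3\right],\qquad
\sqrt{\gamma_\pm}\simeq\sqrt\gamma\,\exp\left[\pm\frac{KL}2+\frac{K'L^2}8\right].
\]
The second-order part of $P_\pm/P_0$ is $L^2(Q/3+5K^2/24-K'/8)$. Using Eq.~\eqref{gauss}, we obtain
\begin{equation}\label{pressure}
\frac{P_\pm}{P_0}=1\mp\frac23KL+L^2\left[\frac{R_{nn}}9+\frac{10\,G_{nn}}{3\pi^2}+\Big(\frac{19}{90}-\frac4{3\pi^2}\Big)K^2+\Big(\frac4{45}+\frac2{3\pi^2}\Big)K_{ab}K^{ab}\right]+O(\epsilon^3).
\end{equation}

The curvature term can be checked against an exact result. At distance $\rho$ from the apex of a conducting wedge of angle $\vartheta$, the pressure is \cite{dc}
\[
-\frac{(\pi^2/\vartheta^2+11)(\pi^2/\vartheta^2-1)}{240\pi^2\rho^4}=-\frac{\pi^2}{240(\rho\vartheta)^4}\left[1+\frac{10\vartheta^2}{\pi^2}+O(\vartheta^4)\right].
\]
Dividing the Euclidean wedge metric by $\rho^2$ turns it into the product of an interval of length $\vartheta$ with the unit hyperbolic three-space. There $K_{ab}=0$, $R_{nn}=0$ and $G_{nn}=3$, and Eq.~\eqref{pressure} gives the same factor $1+10\vartheta^2/\pi^2$.

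The Weyl tensor does not appear in Eq.~\eqref{pressure}. Consider any static vacuum space-time and a point where the mid-surface is unbent within the spatial slice. Then the only non-zero component of $K^a{}_b$ is $K^t{}_t=g\cos\alpha$, where $g$ is the local proper acceleration and $\alpha$ is the angle between $n$ and the upward vertical. We find
\begin{equation}\label{Pvac}
P_\pm=P_0\left[1\mp\frac23\,gL\cos\alpha+\Big(\frac3{10}-\frac2{3\pi^2}\Big)g^2L^2\cos^2\alpha+O(\epsilon^3)\right].
\end{equation}
For $\alpha=0$ the linear term is that of \cite{bcer}. In Schwarzschild space-time, Eq.~\eqref{Pvac} holds with $g=GM/(r^2\sqrt{1-2GM/r})$. Thus, when the electromagnetic pressure is expressed through the proper gap, it has no correction proportional to a power of the potential $GM/r$ alone. It also has no tidal correction of order $GML^2/r^3$.

\paragraph{Weight.}
Consider a flat apparatus in the uniform field $N=1+gZ$, where $Z$ is the height above its centre. Then $K=K^t{}_t=g\cos\alpha/N$, and Eq.~\eqref{main} becomes
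\[
E=\EC\int dA\left[N-\frac{\lambda g^2L^2\cos^2\alpha}{N}\right].
\]
A rigid upward translation by $\delta Z$ changes $N$ by $g\,\delta Z$ everywhere on the apparatus. The upward force is therefore $F=-g\EC\int dA\,[1+\lambda g^2L^2\cos^2\alpha/N^2]$. For plates much smaller than $1/g$ we may set $N=1$ in the correction, and through second order
\begin{equation}\label{weight}
\boxed{\;\frac FA=-g\EC\left[1+\Big(\frac1{10}+\frac2{\pi^2}\Big)g^2L^2\cos^2\alpha\right].\;}
\end{equation}
The first term is Eq.~\eqref{old}. The second shows that the independence of orientation fails at order $g^3$: the upward push is largest for horizontal plates.

The same argument applies in a general static vacuum field. Move both plates by $u(x)\,n$. Then
\[
\delta\sqrt\gamma=\sqrt\gamma\,Ku,\qquad 
\delta K^a{}_b=-\nabla^a\nabla_bu-u\,(K^a{}_cK^c{}_b+R^a{}_{nbn}).
\]
In vacuum the Codazzi equation reads $\nabla_bK^{ab}=\nabla^aK$. We write $\delta W=-\int\sqrt\gamma\,fu$ and integrate by parts. The net normal force per unit area is
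\begin{equation}\label{load}
\begin{aligned}
f=-\EC\Big\{K+L^2\big[\,&2\lambda\nabla^2K-\kappa_1K^3+(2\kappa_1+\kappa_2)KK_{ab}K^{ab}\\
&-2\kappa_2K^a{}_bK^b{}_cK^c{}_a-2\kappa_2K^{ab}R_{anbn}\big]+O(\epsilon^3/D)\Big\}.
\end{aligned}
\end{equation}
The term with $R_{anbn}$ shows that the net force, unlike the second-order pressure, is sensitive to the tidal field. The term $\nabla^2K$ is a total derivative. It represents a stress transmitted along the plates, and it is absent from the work done in a rigid translation, for which $u$ is constant. For horizontal plates in a uniform field, Eq.~\eqref{load} reduces to Eq.~\eqref{weight}.

\paragraph{Back-reaction.}
We now remove the external field and let the apparatus generate its own metric through Eq.~\eqref{EL}. The plates are large and smooth, they are held at uniform proper distance $L$, and their supports lie outside the part of the gap under study. We work to first order in $G$ and then let $L/D\to0$.

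In the gap $T^{\rm app}_{\mu\nu}=0$, and the stress tensor \eqref{BM} is traceless. The mean of Eq.~\eqref{EL} therefore gives
\begin{equation}\label{ricci}
R_{nn}=G_{nn}=8\pi GP_0=-\frac{\pi^3G}{30L^4}.
\end{equation}
The curvature jumps at the plates, but it is smooth within the gap, which is all that Eq.~\eqref{W} requires. The masses and stresses of the apparatus affect the local geometry of the gap only through the Weyl tensor and through $K_{ab}=O(G)$. The Weyl tensor is absent from Eq.~\eqref{pressure}, and the terms quadratic in $K_{ab}$ are $O(G^2)$. Hence
\begin{equation}\label{Plin}
P_\pm=P_0\left[1\mp\frac23KL+L^2\Big(\frac{R_{nn}}9+\frac{10\,G_{nn}}{3\pi^2}\Big)\right].
\end{equation}

The electromagnetic force per unit area between the two halves of the apparatus is the stress on the mid-surface, $P=\langle T_{nn}\rangle|_{z=0}$. To find it we use the conservation law
\[
\partial_zT_{nn}+KT_{nn}-K_{ab}T^{ab}+\nabla_aT^a{}_n=0 .
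\]
At uniform width the first available tangential vectors are of order $\epsilon^2$, so the last term is of third order. In the two middle terms we may insert Eq.~\eqref{BM}, because $K_{ab}=O(G)$. With $K(z)=K-zR_{nn}$, this gives
\[
\partial_z\langle T_{nn}\rangle=-\frac43P_0\,(K-zR_{nn}),\qquad 
P_\pm=P+P_0\left[\mp\frac23KL+\frac{L^2R_{nn}}6\right].
\]
On comparing with Eq.~\eqref{Plin}, the terms in $K$ cancel:
\[
P=P_0\left[1+L^2\Big(\frac{10\,G_{nn}}{3\pi^2}-\frac{R_{nn}}{18}\Big)\right].
\]
Finally, Eq.~\eqref{ricci} gives
\begin{equation}\label{back}
\boxed{\;P=-\frac{\pi^2}{240L^4}\left[1-\Big(\frac\pi9-\frac{\pi^3}{540}\Big)\frac{G}{L^2}+O(G^2)\right].\;}
\end{equation}
The coefficient is $\pi/9-\pi^3/540\approx0.292$, so self-gravity weakens the Casimir attraction. The result is gauge invariant, since $L$ is a proper distance and $P$ is a locally measured stress. It does not depend on the masses of the plates or on how they are supported. The ordinary gravitational attraction of the plates is a separate force, and it is not part of $P$.

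\paragraph{Noise.}
It remains to find the order at which $\xi_{\mu\nu}$ enters. At leading order the kernel \eqref{kernel} is that of the flat cavity, and it is a sum over two-photon states. A state containing a photon with $m\ge1$ has energy at least $\pi/L$. Below this frequency only the gapless mode contributes. Write it as $A_z=\varphi/\sqrt L$, where $\varphi$ is a canonical massless scalar in $2+1$ dimensions. Its stresses are
\[
LT_{00}=\tfrac12\left(\dot\varphi^2+\partial_i\varphi\,\partial_i\varphi\right),\qquad 
LT_{nn}=\tfrac12\left(\partial_i\varphi\,\partial_i\varphi-\dot\varphi^2\right).
\]
At one spatial point and time separation $t$, with $t\to t-i0$ understood,
\[
\langle\dot\varphi\dot\varphi\rangle=\frac{2}{4\pi(it)^3},\qquad 
\langle\partial_i\varphi\,\partial_j\varphi\rangle=\frac{\delta_{ij}}{4\pi(it)^3},\qquad 
\langle\dot\varphi\,\partial_i\varphi\rangle=0 .
\]
By Wick's theorem, $LT_{00}$ and $LT_{nn}$ have the same connected autocorrelation,
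\[
\frac12\,\frac{4+2}{16\pi^2(it)^6}=\frac1{640\pi^2}\int_0^\infty d\omega\,\omega^5e^{-i\omega t}.
\]

Average over time with a real window $b(t)$ of unit integral, whose Fourier transform $\tilde b$ vanishes for $|\omega|\ge\pi/L$. Define its duration $\tau$ by $\tau^{-6}=\int_0^\infty\omega^5|\tilde b|^2d\omega$. Both variances are then exactly $1/(640\pi^2\tau^6)$. The local weight per unit area of the field in the gap is $\mathcal F=-g\int T_{00}\,dz$. The root-mean-square fluctuations are therefore
\begin{equation}\label{noise}
\frac{\Delta\mathcal F}{|g\EC|}=\frac{9\sqrt{10}}{\pi^3}\Big(\frac L\tau\Big)^3,\qquad 
\frac{\Delta P}{|P_0|}=\frac{3\sqrt{10}}{\pi^3}\Big(\frac L\tau\Big)^3 .
\end{equation}
By the Cauchy-Schwarz inequality, averaging over an area cannot increase them. For measurements lasting a time $\tau\gtrsim D$, the noise is thus at most of order $\epsilon^3$, the order at which locality fails.

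\section*{Concluding Remarks}

Equation \eqref{main} gives the electromagnetic Casimir energy in any static gravitational field through second order, the last order at which a local law exists. Equations \eqref{pressure} and \eqref{load} give the corresponding forces, and Eq.~\eqref{weight} extends the weight law \eqref{old} by its first orientation-dependent term. Equation \eqref{back} is the order-$G$ correction to the mean pressure that follows from the Einstein-Langevin equation. Equation \eqref{noise} shows that the stochastic source does not affect slow measurements through second order.

These results assume perfect conductors and omit edge terms. They are asymptotic expansions whose remainders are estimated by heat-kernel power counting, without explicit numerical bounds. Equation \eqref{back} is a statement about the linear Einstein-Langevin theory. In full perturbative quantum gravity, graviton exchange within the photon loop can also contribute at relative order $G/L^2$. That contribution is subleading when the number of matter fields is large, and we have not computed it. Finally, the effects are far below experimental reach: for a gap of one micron on the Earth, $gL\sim10^{-22}$ and $G/L^2\sim10^{-58}$. Their use is to fix, in coordinate-independent form, which gravitational corrections to the Casimir force exist and how large they are.

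\end{document}
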